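\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tq}{\tau_{\mathrm{qi}}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Clique partitions and embedding between RAAGs]
{Clique partitions and optimal embeddings\\ of RAAGs into anti-tree groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(\Gamma)$ be the right-angled Artin group in which non-adjacent vertices of $\Gamma$ commute. E.-K.~Lee and S.-J.~Lee proved that if $\Gamma$ has $m$ vertices, then $G(\Gamma)$ embeds quasi-isometrically into $G(T)$ for a tree $T$ with at most $m2^{m-1}$ vertices. We find the optimal bound in terms of $m$ and the chromatic number $k$ of the complement of $\Gamma$. For each fixed $k\ge2$ it is polynomial, of order exactly $m^{k-1}$. In the whole range $2\le k\le m$ it is $\min\{m,(m/k)^2\}^{k-1}$ up to a factor $C^k$, and we determine its logarithm asymptotically, uniformly in $k$. The lower bounds hold for arbitrary injective homomorphisms. We also obtain a subexponential bound in each fixed dimension, with the optimal exponent in dimension two.
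\end{abstract}

\maketitle

\section{Introduction}

Given a finite simplicial graph $\Gamma$, we write $G(\Gamma)$ for the right-angled Artin group (RAAG) defined by the complement $\Gamma^c$.

The starting point of this paper is the theorem of E.-K.~Lee and S.-J.~Lee~\cite{LL16} that a group $G(\Gamma)$ with $m$ generators embeds quasi-isometrically into $G(T)$ for a tree $T$ with at most $m2^{m-1}$ vertices. They had looked for a polynomial bound, and they showed that embeddings induced by immersions $T\to\Gamma$ cannot give one.

We show that a polynomial bound does hold whenever $\Gamma^c$ has bounded chromatic number, and we find its exact degree. We then follow the optimal bound as the chromatic number grows to $m$.

\subsection{Right-angled Artin groups}

Our convention is
$$G(\Gamma)=\langle\, V(\Gamma)\mid [u,v]=1 \text{ whenever } uv\notin E(\Gamma)\,\rangle .$$
A \emph{clique} is a set of pairwise adjacent vertices; it generates a free subgroup. The chromatic number of $\Gamma^c$ is the least number of cliques that partition $V(\Gamma)$. The \emph{dimension} of $G(\Gamma)$ is the largest size of a set of pairwise non-adjacent vertices.

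Let $\tau(\Gamma)$ be the least number of vertices of a tree $T$ such that $G(\Gamma)$ embeds into $G(T)$. Define $\tq(\Gamma)$ in the same way, using injective homomorphisms that are quasi-isometric embeddings for the word metrics. Let $\tau(m,k)$ and $\tq(m,k)$ be the maxima of these numbers over all graphs whose $m$ vertices can be partitioned into at most $k$ cliques. Clearly $\tau\le\tq$.

\subsection{Earlier work}

S.-h.~Kim and T.~Koberda~\cite{KK15} proved that $\tq(\Gamma)$ is finite, with the bound $2^{2^{(m-1)^2}}$. They deduced that every RAAG is a subgroup of a braid group. Lee and Lee improved the bound to $m2^{m-1}$ by lifting semi-induced paths to the universal cover~\cite[Theorem~3.12]{LL16}. They also gave graphs for which an immersion $T\to\Gamma$ inducing an embedding needs $|V(T)|\ge2^{m/4}$~\cite[Theorem~3.15]{LL16}. Embeddings of other kinds, which use conjugates of generators, appear in~\cite{KK13,LL18}. The chromatic number was used in~\cite{KK13,KK14} to obstruct embeddings into a fixed RAAG or mapping class group.

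\subsection{Our results}

Put $a(n)=1+n+\binom n2$, the number of subsets of size at most two in a set of size $n$.

\smallskip
\noindent\textbf{Theorem~\ref{thm:upper}.}
\emph{If the $m$ vertices of $\Gamma$ are partitioned into cliques of sizes $m_1,\dots,m_k$, then}
$$\tq(\Gamma)\le\min\bigl\{\,20\,m^{k-1},\ k\,a(m_1)\cdots a(m_k)\,\bigr\}.$$

\smallskip
Since $a(n)\le2^n$, with strict inequality for $n\ge3$, this is at most $m2^{m-1}$ whenever $k\le m/2$. It is polynomial for bounded $k$ and subexponential for $k=o(m)$. By \cite{KK15}, $G(T)$ embeds quasi-isometrically into the pure braid group on $4|V(T)|+2$ strands. Hence $80m^{k-1}+2$ strands suffice for $G(\Gamma)$.

The next two theorems show that Theorem~\ref{thm:upper} is optimal, even among all group embeddings.

\smallskip
\noindent\textbf{Theorem~\ref{thm:order}.}
\emph{There are absolute constants $C_1,C_2>0$ such that, for all $2\le k\le m$,
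$$\bigl(C_1\min\{m,(m/k)^2\}\bigr)^{k-1}\le\tau(m,k)\le\tq(m,k)\le\bigl(C_2\min\{m,(m/k)^2\}\bigr)^{k-1}.$$
In particular, both functions have order $m^{k-1}$ for each fixed $k\ge2$.}

\smallskip
Thus the behaviour changes near $k=\sqrt m$. When $k$ is proportional to $m$, the constants in this theorem affect the exponential growth rate. We determine that rate as well. Let $P(m,k)=a(m_1)\cdots a(m_k)$, where the $m_i$ have sum $m$ and differ by at most one.

\smallskip
\noindent\textbf{Theorem~\ref{thm:asymp}.}
\emph{As $m\to\infty$, uniformly for $2\le k\le m$, both $\log\tau(m,k)$ and $\log\tq(m,k)$ are}
$$(1+o(1))\log\min\{m^{k-1},P(m,k)\}.$$

\smallskip
For example, the optimal bound is $7^{m/3+o(m)}$ for $k=m/3$, and it is $2^{m+o(m)}$ for $k\ge m/2$. Our last result is in terms of the dimension.

\smallskip
\noindent\textbf{Theorem~\ref{thm:dim}.}
\emph{Fix $d\ge2$. If $\Gamma$ has $m$ vertices and $G(\Gamma)$ has dimension at most $d$, then $\log\tq(\Gamma)=O(m^{1-1/d}\log m)$. For $d=2$ there are such graphs with $\log\tau(\Gamma)=\Omega(\sqrt{m/\log m})$.}

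\smallskip
For the upper bound, we run the recursion of \cite[Lemma~2.6]{LL16} with cliques in place of vertices, and then replace each clique by a small tree using conjugation. For the lower bounds, we let $G(\Gamma)$ act on the Bass--Serre trees of the generators of $G(T)$. These actions attach a clique or a $4$-cycle of $\Gamma$ to each vertex of $T$. We show that many different subgraphs of $\Gamma$ can be almost recovered by reading these labels from a vertex of $T$ towards the root.

\begin{remark}
The lower bounds concern the worst graph with given parameters, and they concern the groups $G(T)$ rather than braid groups. We do not know whether the exponent $1-1/d$ in Theorem~\ref{thm:dim} is optimal for $d\ge3$.
\end{remark}

\section{Preliminaries}

We identify a set of vertices with the subgraph it induces. The set of neighbours of $v$ is $\Lk(v)$, and $\St(v)=\Lk(v)\cup\{v\}$. For $A\subseteq V(\Gamma)$, the group $G(A)$ is a retract of $G(\Gamma)$, by the map $\rho_A$ that kills the other generators. The support $\supp(g)$ is the least $A$ with $g\in G(A)$. A word is \emph{reduced} if it has minimal length for the element it represents.

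For each vertex $v$, the group $G(\Gamma)$ is an HNN extension of $G(\Gamma\setminus v)$ whose stable letter $v$ centralizes $G(\Gamma\setminus\St(v))$. A \emph{cancellation of $v$} in a word is a subword $v^{\pm1}uv^{\mp1}$, where $u$ has no letter $v^{\pm1}$ and represents an element of $G(\Gamma\setminus\St(v))$. Reduced words have no cancellation. By Britton's lemma, if a word has no cancellation of $v$, then every word for the same element has at least as many letters $v^{\pm1}$.

A map of graphs $\phi:\Lambda\to\Gamma$ sends adjacent vertices to adjacent vertices. It induces a homomorphism $\phi^*:G(\Gamma)\to G(\Lambda)$ by $\phi^*(v)=\prod_{v'\in\phi^{-1}(v)}v'$, and we apply $\phi^*$ to words letter by letter. Following \cite{KK15,LL16}, a vertex $v'$ of $\Lambda$ \emph{survives} if $\phi^*(w)$ has no cancellation of $v'$ for any reduced word $w$. If every vertex of $\Gamma$ has a surviving preimage, then $\phi^*$ does not decrease word length, so it is a quasi-isometric group embedding.

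The following lemma is a form of the doubling construction of \cite{KK13}.

\begin{lemma}\label{lem:double}
Let $X$ be a clique of a graph $\Lambda$, and let $Z\subseteq V(\Lambda)\setminus X$ be completely joined to $X$. Form a graph $\Delta$ in three steps: delete the edges inside $X$ and those between $X$ and $Z$; add a vertex $z$ with link $X\cup Z$; identify all vertices of $X$ whose only neighbour is now $z$. Then $G(\Lambda)$ has a quasi-isometric group embedding into $G(\Delta)$.
\end{lemma}

\begin{proof}
Let $n=|X|+1$. Let $N$ be the kernel of the map $G(\Delta)\to\mathbb Z/n$ that sends $z$ to $1$ and the other generators to $0$. Put $L=G(\Delta\setminus\St(z))$, so that $G(\Delta)=G(\Delta\setminus z)*_L(L\times\langle z\rangle)$. By Bass--Serre theory~\cite{Serre}, $N$ is the amalgam over $L$ of $L\times\langle z^n\rangle$ and the groups $z^iG(\Delta\setminus z)z^{-i}$, $0\le i<n$.

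So $N$ is a RAAG. Its generators are $z^n$, the vertices outside $\St(z)$, and the elements $z^ivz^{-i}$ for $v\in\Lk(z)$ and $0\le i<n$. Two of the latter with different $i$ never commute. Take the vertices outside $\St(z)$, the vertices of $Z$ with $i=0$, and the images of the vertices of $X$ with distinct nonzero values of $i$. These generators span a copy of $\Lambda$. Hence $G(\Lambda)$ is a retract of the finite index subgroup $N$.
\end{proof}

We also record two standard facts.

\begin{lemma}\label{lem:normal}
If $A$ is a connected graph with at least two vertices, then any two nontrivial normal subgroups of $G(A)$ intersect nontrivially.
\end{lemma}

\begin{proof}
In a nontrivial normal subgroup, take a cyclically reduced $g\ne1$ with maximal support. If $v\notin\supp(g)$ is adjacent to a vertex of $\supp(g)$, then $gvgv^{-1}$ is cyclically reduced and has larger support. Hence $\supp(g)=A$, and $g$ has cyclic centralizer by Servatius' centralizer theorem~\cite{Ser89}.

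If two nontrivial normal subgroups intersect trivially, then they commute, so both are infinite cyclic. The square of every generator of $G(A)$ then centralizes such an element $g$. This is impossible, since these squares do not lie in a cyclic group.
\end{proof}

Call a graph \emph{$s$-joined} if there is an edge between any two disjoint sets of $s$ vertices.

\begin{lemma}\label{lem:big}
In an $s$-joined graph, every set of at least $3s$ vertices has exactly one component with at least $s$ vertices.
\end{lemma}

\begin{proof}
Uniqueness is clear. If all components were smaller, some union of them would have between $s$ and $2s$ vertices. It would not be joined to the remaining vertices, of which there are at least $s$.
\end{proof}

\section{Clique partitions and upper bounds}

\subsection{Lifting cliques}

Let $V(\Gamma)$ be partitioned into cliques, which we call \emph{parts}. Induced subgraphs inherit the partition. For a part $K$, we define a graph $\Lambda(\Gamma,K)$ and a map of graphs $\phi:\Lambda(\Gamma,K)\to\Gamma$ by induction on the number of parts.

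Begin with a copy $K'=\{x':x\in K\}$ of the clique $K$, the \emph{root block}. For each $x\in K$, list the other parts that meet $\Lk(x)$ as $L_1,\dots,L_q$, and put
$$Y_j=L_j\cap\Lk(x),\qquad \Gamma_j=\Gamma\setminus(K\cup Y_1\cup\dots\cup Y_{j-1}).$$
For each $j$, take a new copy of $\Lambda(\Gamma_j,L_j)$ and join $x'$ to the copy of $Y_j$ in its root block. We call $x'$ the \emph{parent} of that block. The map $\phi$ sends each vertex to the vertex of which it is a copy.

Thus the vertices of $\Lambda(\Gamma,K)$ are partitioned into \emph{blocks}. Each block is a clique, and every edge outside the blocks joins a block to its parent.

\begin{lemma}\label{lem:survive}
Every vertex of $K'$ survives.
\end{lemma}

\begin{proof}
Suppose not, and take a shortest reduced word $w$ such that $\phi^*(w)$ has a cancellation of some $x'\in K'$. Then $w=x^{\pm1}ux^{\mp1}$, where $u$ does not involve $x$. The other preimages of $x$ are not adjacent to $x'$, so $\supp(\phi^*(u))$ misses $\Lk(x')$. On the other hand, $\supp(u)$ meets $\Lk(x)$ because $w$ is reduced.

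If $y\in K\cap\supp(u)$, then $\phi^*(u)$ has no cancellation of $y'$, by the minimality of $w$. Hence $y'\in\supp(\phi^*(u))\cap\Lk(x')$, a contradiction.

So $\supp(u)$ misses $K$. Take the least $j$ for which there is a vertex $y\in Y_j\cap\supp(u)$. Then $u$ is a reduced word in $G(\Gamma_j)$. Let $\phi_j$ be the restriction of $\phi$ to the copy of $\Lambda(\Gamma_j,L_j)$ attached to $x'$. The retraction onto this copy sends $\phi^*(u)$ to $\phi_j^*(u)$. By induction, $\supp(\phi_j^*(u))$ contains the copy $y'$ of $y$ in the root block. Again $y'\in\supp(\phi^*(u))\cap\Lk(x')$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
The graph $\Lambda(\Gamma,K)$ has at most $|K|\prod_{L\ne K}a(|L|)$ vertices, where $L$ runs over the parts.
\end{lemma}

\begin{proof}
Fix $x\in K$ and put $l_j=|L_j|$. Let $R\ge1$ be the product of $a(|L|)$ over the parts other than $K,L_1,\dots,L_q$. We have $a(l_j)-a(l_j-1)=l_j$. By induction, $x'$ and the graphs attached to it contain at most
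$$1+R\sum_{j=1}^q l_j\prod_{i<j}a(l_i-1)\prod_{i>j}a(l_i)
=1+R\Bigl(\prod_{i}a(l_i)-\prod_i a(l_i-1)\Bigr)\le R\prod_i a(l_i)$$
vertices. Sum over $x\in K$.
\end{proof}

\subsection{Replacing cliques by trees}

\begin{theorem}\label{thm:upper}
If the $m$ vertices of $\Gamma$ are partitioned into cliques of sizes $m_1,\dots,m_k$, then
$$\tq(\Gamma)\le\min\bigl\{\,20\,m^{k-1},\ k\,a(m_1)\cdots a(m_k)\,\bigr\}.$$
\end{theorem}

\begin{proof}
We may assume $m\ge2$. Let $\Lambda$ be the disjoint union of the graphs $\Lambda(\Gamma,K)$ over all parts $K$. By Lemma~\ref{lem:survive}, $G(\Gamma)\to G(\Lambda)$ is a quasi-isometric group embedding. Since $a(n)\ge2n$, Lemma~\ref{lem:count} gives
$$2|V(\Lambda)|\le k\,a(m_1)\cdots a(m_k).$$
A block at depth $j$ is determined by the images in $\Gamma$ of the $j$ successive parents leading to it, together with the part over which it lies. These involve $j+1$ distinct parts. So the number $b$ of blocks satisfies
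$$b\le\sum_{j=0}^{k-1}(k-j)m^j\le m^{k-1}(1-1/m)^{-2}\le4m^{k-1}.$$

Now treat each block $B$ with $|B|\ge2$ in turn. Let $Y\subseteq B$ be the set of vertices adjacent to the parent of $B$; for a root block put $Y=B$. Apply Lemma~\ref{lem:double} with $X=Y$ and with $Z$ consisting of $B\setminus Y$ and the parent, if there is one. This creates a vertex $z$. If $B\ne Y$, apply the lemma again with $X=B\setminus Y$ and $Z=\{z\}$.

The block has now become a tree, joined to its parent by one edge. When all blocks have been treated we have a forest. Add one vertex, adjacent to one vertex of each component, to obtain a tree $T$. Then $G(\Lambda)$, and hence $G(\Gamma)$, has a quasi-isometric group embedding into $G(T)$.

A block $B$ has received at most $\min\{2,|B|\}$ new vertices, and a root block at most $|B|-1$. Hence $|V(T)|\le2|V(\Lambda)|$. Moreover, the vertices of a block that are not parents have been identified to at most two vertices, and there are at most $b-1$ parents in all. Hence $|V(T)|\le2b+2b+(b-1)+1\le20m^{k-1}$.
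\end{proof}

When all parts are single vertices, $\Lambda$ is already a forest with at most $m2^{m-1}$ vertices. It consists of the trees of semi-induced paths used in~\cite{LL16}.

The ratio $a(n+1)/a(n)$ is non-increasing for $n\ge0$. So the product in the theorem is largest for $k$ nearly equal parts, and
\begin{equation}\label{eq:upper}
\tq(m,k)\le\min\{20m^{k-1},\,kP(m,k)\}.
\end{equation}

\section{Actions on trees and lower bounds}

In this section $T$ is a finite tree and $f:G(\Gamma)\to G(T)$ is an arbitrary injective homomorphism. The vertices of $T$ are called \emph{nodes}. We root $T$ and regard the root as its highest node. A set of vertices \emph{covers} a set of edges if it contains an end of each of them.

\subsection{Conflict graphs}

For a node $c$, let $\mathcal T_c$ be the Bass--Serre tree of the HNN splitting of $G(T)$ with stable letter $c$. Its vertex stabilizers are the conjugates of $G(T\setminus c)$, and its edge stabilizers are the conjugates of $G(T\setminus\St(c))$. The group $G(\Gamma)$ acts on $\mathcal T_c$ through $f$, without inversions. For $v\in V(\Gamma)$, let $M(v)$ be the fixed subtree of $v$ if $v$ is elliptic, and the axis of $v$ if $v$ is hyperbolic.

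\begin{definition}
Distinct vertices $u,v$ \emph{conflict at $c$} if $M(u)\cap M(v)=\emptyset$, or if one of them is hyperbolic and its axis is not contained in the subtree $M(\cdot)$ of the other. Let $E_c$ be the set of conflicting pairs. A \emph{biclique} of $E_c$ is a pair $(X,Y)$ of disjoint nonempty vertex sets with $xy\in E_c$ for all $x\in X$ and $y\in Y$.
\end{definition}

Commuting elliptic elements have a common fixed vertex. An element commuting with a hyperbolic element acts on its axis by a translation, possibly trivial. Hence $E_c\subseteq E(\Gamma)$.

\begin{lemma}\label{lem:biclique}
Every edge of $E_c$ belongs to a biclique $(X,Y)$ of $E_c$ such that $X\cup Y$ covers $E_{c'}$ for all $c'\in\St(c)$.
\end{lemma}

\begin{proof}
Let $uv\in E_c$. It suffices to find a biclique through $uv$ such that the generators outside $X\cup Y$ fix a common edge of $\mathcal T_c$. Indeed, since $G(T\setminus\St(c))\subseteq G(T\setminus c')$, they then fix a common vertex of $\mathcal T_{c'}$, and no two of them conflict at $c'$.

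Suppose that $u$ is hyperbolic with axis $\ell$. Let $X$ consist of the hyperbolic generators with axis $\ell$, and let $Y=\{w:\ell\not\subseteq M(w)\}$. The remaining generators fix $\ell$ pointwise.

Suppose that $u$ and $v$ are both elliptic, and choose an edge $e$ of $\mathcal T_c$ separating $M(u)$ from $M(v)$. Let $X$ consist of the generators $w$ for which $M(w)$ lies on the side of $e$ containing $M(u)$. Let $Y$ consist of those for which $M(w)$ lies on the other side, together with the hyperbolic generators whose axes contain $e$. The remaining generators fix $e$.
\end{proof}

Let $\mathcal B_c$ be the family of all bicliques of $E_c$ with the covering property in the lemma.

Let $A\subseteq V(\Gamma)$ be connected, with $|A|\ge2$. An \emph{$A$-tree} is a subtree $S$ of $T$ which is minimal subject to $\rho_S\circ f$ being injective on $G(A)$. Such subtrees exist. If $B\subseteq A$ is connected and $|B|\ge2$, then every $A$-tree contains a $B$-tree.

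\begin{lemma}\label{lem:essential}
If $c$ is a node of an $A$-tree, then $E_c$ contains an edge with both ends in $A$.
\end{lemma}

\begin{proof}
Let $S$ be the $A$-tree, and suppose that no two vertices of $A$ conflict at $c$. If all of them are elliptic, they fix a common vertex of $\mathcal T_c$, by the Helly property of subtrees. Otherwise they all act by translations on one line. In both cases the commutator subgroup $N_0$ of $G(A)$ fixes a vertex. Hence $\rho_Sf(N_0)$ lies in a conjugate of $G(S\setminus c)$ in $G(S)$. The map $\rho_{S\setminus c}$ is injective on such a conjugate, so $\rho_{S\setminus c}\circ f$ is injective on $N_0$.

Let $S_1,\dots,S_q$ be the components of $S\setminus c$, and let $N_i$ be the kernel of $\rho_{S_i}\circ f$ on $G(A)$. Since $G(S\setminus c)=\prod_iG(S_i)$, we have $N_0\cap N_1\cap\dots\cap N_q=1$. As $N_0\neq1$, Lemma~\ref{lem:normal} gives $N_i=1$ for some $i\ge1$. This contradicts the minimality of $S$.
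\end{proof}

\subsection{Labels and gates}

\begin{definition}
A graph is \emph{thin} if any two distinct non-adjacent vertices have at most two common neighbours, and no two of these common neighbours are adjacent. A \emph{square} is an induced $4$-cycle, and its \emph{diagonals} are its two pairs of non-adjacent vertices.
\end{definition}

In this subsection $\Gamma$ is thin. The definition has the following immediate consequences.
\begin{itemize}
\item[(a)] A vertex outside a maximal clique has at most one neighbour in it. In particular, distinct maximal cliques share at most one vertex.
\item[(b)] A square is determined by either of its diagonals.
\item[(c)] Every biclique lies in a clique, or is a square, or is a \emph{star}, meaning that one of its sides is a single vertex.
\end{itemize}
For (c), suppose that both sides have at least two vertices and that one side contains a non-adjacent pair. Then the other side is a non-adjacent pair, and hence so is the first.

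For a node $c$ with parent $p$, put $F_c=E_c\cup E_p$; for the root we take $p=c$. Every edge of $F_c$ lies in a member of $\mathcal B_c\cup\mathcal B_p$, and the vertex set of each member covers $F_c$.

\begin{lemma}\label{lem:label}
If $F_c\ne\emptyset$, then $F_c$ is covered by a set $Q(c)$ of one of the following kinds.
\begin{itemize}
\item[(i)] $Q(c)$ is a square. Every member of $\mathcal B_c\cup\mathcal B_p$ is either this square, or a star whose centre is in $Q(c)$ and whose leaves include a diagonal of $Q(c)$.
\item[(ii)] $Q(c)$ is a maximal clique. If $E_p$ consists of one edge, then $Q(c)$ contains both of its ends.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $F_c$ contains the four edges of a square $Q$. Each member of $\mathcal B_c\cup\mathcal B_p$ covers these edges, so it contains a diagonal of $Q$, necessarily within one side. Its other side is then contained in the other diagonal. This gives (i), and shows that $Q$ covers $F_c$.

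Now suppose that there is no such square. If some member lies in a clique, extend that clique to a maximal one. If $E_p$ is a single edge, we use that edge as the member. Otherwise, by (c), every member is a star with two non-adjacent leaves. Suppose that two of the stars have distinct non-adjacent centres $x,x'$. The star at $x$ covers the star at $x'$ but does not contain $x'$, so it contains all the leaves of that star. This produces a square with its four edges in $F_c$, a contradiction. Hence the centres form a clique, and we extend it to a maximal one.
\end{proof}

Fix such a \emph{label} $Q(c)$ whenever $F_c\neq\emptyset$. If $c$ has parent $p$ with $E_p\ne\emptyset$ and $Q(c)\ne Q(p)$, we call $Q(c)\cap Q(p)$ the \emph{gate} on the edge $cp$ of $T$.

\begin{lemma}\label{lem:gate}
The gate on $cp$ covers $E_p$. It is a vertex or an edge of $\Gamma$, and it is a vertex if both labels are cliques.
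\end{lemma}

\begin{proof}
Both labels cover $E_p$. Suppose that one label $Q$ is a square. By (b), the other label $Q'$ contains no diagonal of $Q$, so it does not cover the four edges of $Q$. By Lemma~\ref{lem:label}(i), each member of $\mathcal B_p$ is therefore a star with centre in $Q$ and with a diagonal of $Q$ among its leaves. Since $Q'$ covers this star, it contains the centre. Thus $Q\cap Q'$ covers $E_p$. It contains no diagonal of $Q$, so it is a vertex or an edge.

Suppose that both labels are cliques. If they share a vertex $z$, then (a) shows that there is no edge between $Q(c)\setminus z$ and $Q(p)\setminus z$, so $z$ covers $E_p$. If they are disjoint, then all edges of $E_p$ run between them, and these edges form a matching by (a). Each member of $\mathcal B_p$ is then a single edge whose ends cover $E_p$. So $E_p$ is a single edge, and it lies in $Q(c)$ by Lemma~\ref{lem:label}(ii). This is a contradiction.
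\end{proof}

\subsection{Induced cycles and the order of the optimal bound}

Lee and Lee showed that a path immersed in an $n$-cycle needs $2n-2$ vertices to induce an embedding~\cite[Theorem~3.16]{LL16}. Claim~1 below is an analogue for arbitrary embeddings into $G(T)$.

\begin{proposition}\label{prop:cycles}
Let $\Gamma$ be thin, let $n\ge6$, and let $\mathcal C$ be a family of induced $n$-cycles in $\Gamma$. Suppose that each path on $n-3$ vertices lies in at most $\mu$ members of $\mathcal C$. Then
$$\tau(\Gamma)\ge\frac{|\mathcal C|}{2\cdot4^n\mu}.$$
\end{proposition}

\begin{proof}
Associate with each labelled node $c$ a \emph{list} of subsets of $V(\Gamma)$. It begins with $Q(c)$ if this is a square, and continues with the gates met on the way from $c$ to the root, in order. We shall recover all but three vertices of each cycle in $\mathcal C$ from one such list.

Fix $A\in\mathcal C$ and an $A$-tree $S$. By Lemma~\ref{lem:biclique}, any two edges of $A$ in $F_c$ share a vertex or are joined by an edge of $F_c$. Such a joining edge belongs to $A$, since $A$ is induced. As $n\ge6$, the edges of $A$ in $F_c$ form a path with at most three edges. The same holds for $E_c$, and these paths are nonempty for $c\in S$ by Lemma~\ref{lem:essential}.

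Identify the vertices of the universal cover of $A$ with $\mathbb Z$. Working down from the highest node of $S$, lift each $E_c\cap E(A)$ to a path $D(c)$ in such a way that $D(c)\cup D(p)$ is a lift of $F_c\cap E(A)$ whenever $c$ has parent $p\in S$.

\medskip\noindent\emph{Claim 1. After a shift of the numbering, there are nodes $c_-,c_+\in S$ such that $D(c_-)$ contains the edge $\{1,2\}$ and $D(c_+)$ contains an edge $\{h,h+1\}$ with $h\ge2n-3$.}

\begin{proof}[Proof of Claim 1]
Let $v\in A$, put $B=A\setminus v$, and choose a $B$-tree $S'\subseteq S$. For each $c\in S'$, the path $D(c)$ contains a lift of an edge of $B$. Distinct lifts of the path $B$ are separated by at least two edges, so a path with three edges cannot share an edge with two of them. Since $S'$ is connected, all lifts of edges of $B$ occurring in the paths $D(c)$, $c\in S'$, lie in one lift of $B$. Every edge $e$ of $B$ does occur, because $S'$ contains an $e$-tree.

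As $v$ varies, we find that $\bigcup_{c\in S}D(c)$ contains $n-2$ consecutive edges starting in any prescribed residue class modulo $n$. So the indices of its first and last edges differ by at least $(n-1)+(n-3)=2n-4$.
\end{proof}

Let $c\in S$. If two vertices of $Q(c)\cap A$ are at distance two in $A$, then they are a diagonal of the square $Q(c)$, and the vertex between them is also in $Q(c)$. Since $Q(c)$ covers $F_c$, it follows that exactly one component $I(c)$ of the preimage of $Q(c)\cap A$ in $\mathbb Z$ meets $D(c)$. If $c$ has parent $p\in S$, it is also the only component that meets $D(c)\cup D(p)$. The interval $I(c)$ has at most three vertices, and at most two if $Q(c)$ is a clique.

Suppose that $c\in S$ has parent $p\in S$. If $Q(c)=Q(p)$, then $I(c)=I(p)$, because both meet $D(p)$. Otherwise, by Lemma~\ref{lem:gate}, the gate on $cp$ meets $A$ in a vertex or an edge, and this intersection has a lift contained in $I(c)\cap I(p)$. We use this lift below.

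Consider the path from $c_-$ to $c_+$ in $S$, and split it at its highest node. The gates on the first half, preceded by $Q(c_-)$ if it is a square, form an initial segment $Z_1,\dots,Z_l$ of the list of $c_-$. We choose vertices $x_j\in Z_j\cap A$ and connected sets $W_j\subseteq A$ by the following rules.
\begin{itemize}
\item If $Z_1$ is the square $Q(c_-)$, choose $x_1$ with a lift in the edge $\{1,2\}$. Otherwise choose any $x_1\in Z_1\cap A$. Put $W_1=\{x_1\}$.
\item If $Z_j$ meets $W_{j-1}$, let $x_j$ be the first vertex of $Z_j\cap W_{j-1}$ in a fixed order on $V(\Gamma)$, and put $W_j=W_{j-1}$.
\item Otherwise choose any $x_j\in Z_j\cap A$, and add the shorter arc of $A$ from $x_{j-1}$ to $x_j$ to $W_{j-1}$ to obtain $W_j$.
\end{itemize}
Do the same on the second half, starting from $c_+$ and using the edge $\{h,h+1\}$.

\medskip\noindent\emph{Claim 2. For one of the two halves, the final set $W$ has at least $n-3$ vertices.}

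\begin{proof}[Proof of Claim 2]
Read the lifts of all chosen vertices in order from $c_-$ to $c_+$. There is at least one, since $I(c_-)\ne I(c_+)$. Consecutive lifts lie in a common interval $I(c)$, so they differ by at most $2$. The first is at most $3$: it is $1$ or $2$ if $Q(c_-)$ is a square, and otherwise it lies in $I(c_-)\subseteq\{0,1,2,3\}$. Similarly the last is at least $2n-4$.

After omitting the step between the two halves, the total displacement is at least $2n-9$. So in one half two lifts differ by at least $n-4$. If the set $W$ of that half had at most $n-4$ vertices, then steps of length at most $2$ could not leave one lift of the arc $W$. The lifts would then differ by at most $n-5$.
\end{proof}

Finally, fix a node and count the sets $W$ that can arise from its list, as $A$ varies. There are at most four choices for $x_1$. The second rule involves no choice. Under the third rule there are at most two choices for $x_j$. If $x_j$ is not adjacent to $x_{j-1}$, there are at most two choices for the common neighbour between them. Each step involving a choice enlarges the set, so there are at most $n$ such steps. Hence a node gives at most $\sum_{i=1}^n4^i<2\cdot4^n$ sets $W$. By Claim~2 and the hypothesis, $|\mathcal C|\le2\cdot4^n\mu\,|V(T)|$.
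\end{proof}

\begin{theorem}\label{thm:order}
There are absolute constants $C_1,C_2>0$ such that, for all $2\le k\le m$,
$$\bigl(C_1\min\{m,(m/k)^2\}\bigr)^{k-1}\le\tau(m,k)\le\tq(m,k)\le\bigl(C_2\min\{m,(m/k)^2\}\bigr)^{k-1}.$$
\end{theorem}

\begin{proof}
We have $P(m,k)\le a(\lceil m/k\rceil)^k\le(4(m/k)^2)^k$. If $(m/k)^2<m$, then $(m/k)^2<k^2\le4^k$. It follows that
\begin{equation}\label{eq:compare}
\min\{20m^{k-1},\,kP(m,k)\}\le\bigl(C_2\min\{m,(m/k)^2\}\bigr)^{k-1}
\end{equation}
for an absolute constant $C_2$. With \eqref{eq:upper}, this gives the upper bound.

For the lower bound, put $r=\lfloor m/k\rfloor$. We may assume $r\ge3$, by taking $C_1\le1/9$. It suffices to give examples with at most $m$ vertices, since further vertices can be added to one of the cliques.

Let $H$ be a bipartite graph with sides $U,U'$, where $|U|=k$ and the vertices of $U$ have degree at most $r$. Let $\Gamma$ be its line graph. The edges at the vertices of $U$ partition $V(\Gamma)$ into $k$ cliques, and $|V(\Gamma)|\le m$. Two disjoint edges $uu'$ and $vv'$ of $H$ can both meet only the edges $uv'$ and $vu'$, which are disjoint. So $\Gamma$ is thin.

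Suppose that $k\ge3$. Each $2k$-cycle of $H$ passes through all of $U$ and gives an induced $2k$-cycle of $\Gamma$. A path of $2k-3$ edges in such a cycle misses one vertex of $U$, which is determined, and one neighbour of that vertex. Hence Proposition~\ref{prop:cycles} applies with $\mu=r$. If $H$ has $N$ cycles of length $2k$, we obtain
$$\tau(\Gamma)\ge\frac{N}{2\cdot16^k\,r}.$$

If $r\ge k$, take $H=K_{k,r}$, for which $N=\frac12(k-1)!\,r(r-1)\cdots(r-k+1)$. Using $j!\ge(j/e)^j$ and $\binom ij\ge(i/j)^j$, we get
$$\tau(\Gamma)\ge\frac1{4\cdot16^k}\Bigl(\frac{(k-1)(r-1)}{e^2}\Bigr)^{k-1}\ge\Bigl(\frac{m}{384e^2}\Bigr)^{k-1}.$$

If $r<k$, put $s=\lfloor r/2\rfloor$ and write $k=s_1+\dots+s_q$ with $s\le s_i\le2s-1$; then $q\ge2$. Take disjoint graphs $K_{s_i,s_i}$, choose vertices $u_i\in U$ and $u_i'\in U'$ in each, and add the edges $u_i'u_{i+1}$, with indices modulo $q$. All degrees are at most $r$. The $i$th graph has $((s_i-1)!)^2$ Hamilton paths from $u_i$ to $u_i'$. Since $(s_i-1)!\ge(s_i/(2e))^{s_i}$ and $s\ge m/(6k)$, we have $N\ge(m/(12ek))^{2k}$. As $r<2^k$, this gives $\tau(\Gamma)\ge(C_1(m/k)^2)^k$ for small $C_1$. Since $\tau(\Gamma)\ge1$, the exponent may be lowered to $k-1$.

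It remains to treat $k=2$. Take $H=K_{2,r}$. Then $\Gamma$ consists of two cliques $K,K'$ joined by a matching of $r$ \emph{rungs}. Every label is $K$, $K'$, a rung, or a union of two rungs. Let $A$ be the union of two rungs. An $A$-tree contains an $e$-tree for each edge $e$ of $A$, so its labels can be neither all $K$ nor all $K'$. By Lemma~\ref{lem:gate}, adjacent nodes of it cannot have the disjoint labels $K$ and $K'$. So it has a label of another kind. This label meets $A$, and hence contains one of the two rungs. Therefore at least $r-1$ rungs are contained in labels, and $|V(T)|\ge(r-1)/2\ge m/8$.
\end{proof}

\subsection{Small cliques and the exponential growth rate}

When the cliques have bounded size, we replace the induced cycles by a much larger family of subgraphs.

\begin{proposition}\label{prop:subsets}
Let $\Gamma$ be a thin, $s$-joined graph with $m$ vertices and no squares, where $s\ge2$. Let $\mathcal A$ be the family of vertex sets that meet every maximal clique in at most two vertices. Then
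$$|\mathcal A|\le\tau(\Gamma)\,(m+1)\sum_{i\le3s+2}\binom mi .$$
\end{proposition}

\begin{proof}
All labels are maximal cliques, and all gates are single vertices. Call a set of vertices a \emph{trace} if it is the set of gates on some path going upwards in $T$. The traces starting at a given node are nested, so there are at most $(m+1)|V(T)|$ traces. It suffices to show that each $A\in\mathcal A$ contains a trace $W$ with $|A\setminus W|\le3s+2$. The empty set is a trace, so we may assume $|A|>3s+2$.

We construct sets $A=A_0\supseteq A_1\supseteq\cdots$, each with at least $3s$ vertices. Let $B_i$ be the component of $A_i$ given by Lemma~\ref{lem:big}; then $B_{i+1}\subseteq B_i$. Choose $B_i$-trees $S_i$ with $S_{i+1}\subseteq S_i$, and let $c_i$ be the highest node of $S_i$. These nodes lie in order on a descending path. Let $W_i$ be the set of gates between $c_0$ and $c_i$. By Lemmas~\ref{lem:essential} and~\ref{lem:gate}, all labels on $S_i$ meet $B_i$, and all gates on edges of $S_i$ belong to $B_i$. In particular $W_i\subseteq A$.

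Put $A_1=A\setminus Q(c_0)$. Suppose that $i\ge1$ and $|A_i|>3s$. The label $Q(c_i)$ meets $B_i$, so it differs from $Q(c_0)$. The last gate on the way from $c_0$ to $c_i$ is therefore a vertex $x\in Q(c_i)\cap W_i$.

If $x\in B_i$, put $A_{i+1}=A_i\setminus x$. Otherwise, since $|A\cap Q(c_i)|\le2$, the set $B_i\cap Q(c_i)$ is a single vertex $y$, and we put $A_{i+1}=A_i\setminus y$. In this case $Q(c_i)$ misses $B_{i+1}$, so $Q(c_{i+1})\ne Q(c_i)$. The first gate on the way from $c_i$ to $c_{i+1}$ lies in $Q(c_i)\cap B_i$, so it is $y$. In both cases the deleted vertex belongs to $W_{i+1}$.

The process stops at an index $j$ with $|A_j|=3s$. Then $A\setminus W_j\subseteq A_j\cup(A\cap Q(c_0))$, which has at most $3s+2$ elements.
\end{proof}

\begin{theorem}\label{thm:asymp}
As $m\to\infty$, uniformly for $2\le k\le m$, both $\log\tau(m,k)$ and $\log\tq(m,k)$ are
$$(1+o(1))\log\min\{m^{k-1},P(m,k)\}.$$
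\end{theorem}

\begin{proof}
Write $P=P(m,k)$. Since $P\ge\max\{2^k,m\}$, we have $\log k=o(\log P)$, and the upper bound follows from \eqref{eq:upper}.

Fix a large integer $r_0$. If $m/k>r_0$ and $m$ is large, then Theorem~\ref{thm:order} and \eqref{eq:compare} give the lower bound up to a factor $1-O(1/\log r_0)$, with an absolute implied constant. So it suffices to prove $\log\tau(m,k)\ge(1-o(1))\log P$ for $m/k\le r_0$.

Fix $0<\varepsilon<1/10$ and put $s=\lceil\varepsilon m\rceil$. Partition $m$ vertices into $k$ nearly equal cliques, each of size at most $r_0$. Add every other edge independently with probability $\pi=16/(\varepsilon^2m)$.

Call a cycle of length three or four \emph{bad} if it is not contained in one part. Deleting the $j$ edges of a bad cycle that run between parts leaves $j$ paths, each inside one part. So there are $O(m^j)$ possible bad cycles with $j$ such edges, each present with probability $\pi^j$. The expected number of bad cycles is therefore bounded in terms of $r_0$ and $\varepsilon$.

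For two disjoint sets of size $s$, the expected number of edges between them is at least $16m$. By the Chernoff bound, there are fewer than $8m$ with probability at most $e^{-2m}$. There are at most $4^m$ such pairs of sets. Hence, for large $m$, some outcome has fewer than $m$ bad cycles and at least $8m$ edges between any two such sets. From each bad cycle delete an edge that runs between parts.

The resulting graph $\Gamma$ is $s$-joined, and all its cycles of length at most four lie inside parts. Thus it is thin and has no squares, and every clique with at least three vertices lies in a part. Each of the $P$ vertex sets that meet every part in at most two vertices belongs to $\mathcal A$. Proposition~\ref{prop:subsets} gives
$$\log\tau(\Gamma)\ge\log P-O(\varepsilon\log(1/\varepsilon))\,m$$
for large $m$. Since $\log_2P\ge k\ge m/r_0$ and $\varepsilon$ is arbitrary, the result follows.
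\end{proof}

\subsection{Groups of bounded dimension}

We use the following consequence of a theorem of H.~Guo and L.~Warnke~\cite[Theorem~4]{GW20}: for every large $m$ there is a triangle-free $s$-joined graph on $m$ vertices with $s=O(\sqrt{m\log m})$. We also use that the chordal graphs are exactly the intersection graphs of subtrees of a tree~\cite{Gav74}.

\begin{theorem}\label{thm:dim}
Fix $d\ge2$. If $\Gamma$ has $m$ vertices and $G(\Gamma)$ has dimension at most $d$, then $\log\tq(\Gamma)=O(m^{1-1/d}\log m)$. For $d=2$ there are such graphs with $\log\tau(\Gamma)=\Omega(\sqrt{m/\log m})$.
\end{theorem}

\begin{proof}
By the Erd\H os--Szekeres bound $R(d+1,t)\le t^d$, any $n$ vertices of $\Gamma$ contain a clique of size $\lfloor n^{1/d}\rfloor$. Removing such cliques one after another partitions $V(\Gamma)$ into $O(m^{1-1/d})$ cliques. Now apply Theorem~\ref{thm:upper}.

For the lower bound, let $\Gamma^c$ be the graph of Guo and Warnke. The cliques of $\Gamma$ have fewer than $2s$ vertices, and a disconnected induced subgraph of $\Gamma$ is a union of two cliques. So every set of at least $4s$ vertices is connected.

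\medskip\noindent\emph{Claim. Each $E_c$ is covered by fewer than $3s$ vertices.}

\begin{proof}[Proof of Claim]
Let $\Delta$ be the graph of pairs that do not conflict at $c$. It contains $\Gamma^c$, so it is $s$-joined. The neighbours in $\Delta$ of a hyperbolic generator are pairwise adjacent. On the elliptic generators, $\Delta$ is the intersection graph of the subtrees $M(v)$. Hence $\Delta$ is chordal, and we may represent all of it by subtrees of a finite tree.

For each connected set of at least $s$ vertices of $\Delta$, take the union of its subtrees. Any two of these unions meet, so all of them have a common point. The vertices whose subtrees contain this point form a clique of $\Delta$. The remaining vertices cover $E_c$ and have no component in $\Delta$ of size at least $s$. By Lemma~\ref{lem:big}, there are fewer than $3s$ of them.
\end{proof}

Let $A\subseteq V(\Gamma)$ have at least $7s$ vertices, and let $S$ be an $A$-tree. Choose a node $c\in S$ such that each component of $S\setminus c$ has at most $|V(S)|/2$ nodes. Delete from $A$ the cover of $E_c$ given by the Claim, leaving a connected set $B$. By Lemma~\ref{lem:essential}, a $B$-tree inside $S$ avoids $c$, so it has at most half as many nodes as $S$. Starting from $A=V(\Gamma)$ and repeating, we obtain $\log_2|V(T)|\ge\lfloor(m-4s)/(3s)\rfloor$.
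\end{proof}

\begin{thebibliography}{Gav74}

\bibitem[Gav74]{Gav74}
F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B 16 (1974), 47--56.

\bibitem[GW20]{GW20}
H.~Guo and L.~Warnke, \emph{Packing nearly optimal Ramsey $R(3,t)$ graphs}, Combinatorica 40 (2020), 63--103; arXiv:1711.05877.

\bibitem[KK13]{KK13}
S.-h.~Kim and T.~Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. 17 (2013), 493--530.

\bibitem[KK14]{KK14}
S.-h.~Kim and T.~Koberda, \emph{An obstruction to embedding right-angled Artin groups in mapping class groups}, Int. Math. Res. Not. (2014), 3912--3918.

\bibitem[KK15]{KK15}
S.-h.~Kim and T.~Koberda, \emph{Anti-trees and right-angled Artin subgroups of braid groups}, Geom. Topol. 19 (2015), 3289--3306.

\bibitem[LL16]{LL16}
E.-K.~Lee and S.-J.~Lee, \emph{Path lifting properties and embedding between RAAGs}, J. Algebra 448 (2016), 575--594; arXiv:1507.06859.

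\bibitem[LL18]{LL18}
E.-K.~Lee and S.-J.~Lee, \emph{Embeddability of right-angled Artin groups on complements of trees}, Internat. J. Algebra Comput. 28 (2018), 381--394.

\bibitem[Se80]{Serre}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sv89]{Ser89}
H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989), 34--60.

\end{thebibliography}

\end{document}
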